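\documentclass[11pt, a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}

\title[Collet--Eckmann adding machines]
{Collet--Eckmann adding machines and regular recurrence for unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every adding machine is conjugate to the restriction of a nonrenormalizable Collet--Eckmann quadratic map to its postcritical set. In particular, the turning point of a Collet--Eckmann map can be regularly recurrent, which answers a question of Alvin and \v{C}in\v{c}. We find the optimal rate of this recurrence: for nondecreasing $\varphi$, the first $n$ kneading symbols of such a map can repeat with period at most $\varphi(n)$, for all large $n$, if and only if $\sum 1/\varphi(n)$ converges. We also show that a minimal Cantor homeomorphism occurs on the postcritical set of a Collet--Eckmann map if and only if its entropy is zero.
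\end{abstract}

\maketitle

\section{Introduction}

Much of the behavior of a unimodal map can be read from the orbit of its turning point $c$. When the derivative grows exponentially along the orbit of the critical value, the map is said to satisfy the Collet--Eckmann condition \cite{CE}. For $S$-unimodal maps this is the standard form of nonuniform hyperbolicity. It is equivalent to a uniform positive lower bound on the Lyapunov exponents of periodic orbits and of invariant measures \cite{NS,BK}, and it is preserved by topological conjugacy \cite{NP}. The condition allows $c$ to be recurrent, but it limits how close and how frequent the returns can be.

One of the most rigid kinds of recurrence is \emph{regular recurrence}: for every neighborhood $V$ of $c$ there is $p\geq1$ such that $f^{jp}(c)\in V$ for all $j\geq0$. The classical examples are the infinitely renormalizable maps. These act on the postcritical set $\omega_f(c)$ as adding machines, and they are never Collet--Eckmann. Block, Keesling, and Misiurewicz discovered that renormalization is not needed: every adding machine appears on the postcritical set of a tent map, for a dense set of slopes in $[\sqrt2,2]$ \cite{BKM}. The kneading sequences of these \emph{strange adding machines} were studied by Jones \cite{Jones} and Alvin \cite{Alvin}. Other minimal systems on postcritical sets were constructed by Bruin, Keller, and St.~Pierre \cite{BKSP} and by Bruin \cite{Bruin}. Cortez and Rivera-Letelier realized every metrizable Choquet simplex as the space of invariant measures of a minimal postcritical set, in such a way that all these measures have zero Lyapunov exponent \cite{CRL}.

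Recently, Alvin and \v{C}in\v{c} compared the different notions of recurrence of the turning point \cite{AC}. The last of their open problems asks whether regular recurrence is compatible with the Collet--Eckmann condition.

We show that it is, even when the postcritical set is an adding machine. We then determine exactly how short the periods of recurrence can be, and which minimal homeomorphisms can take the place of the adding machine.

\subsection{Statement of the main results}

By a \emph{quadratic map} we mean a map $f(x)=ax(1-x)$ of $[0,1]$, with $0<a\leq4$. The remaining definitions are recalled in Section~\ref{sec:prelim}. Our first result answers the question of Alvin and \v{C}in\v{c}, and adds the Collet--Eckmann condition to the theorem of Block, Keesling, and Misiurewicz.

\begin{theorem}\label{thm:adding}
Let $(X,T)$ be an adding machine, and let $J\subset(\frac12\log2,\log2)$ be a nonempty open interval. There is a nonrenormalizable quadratic map $f$ satisfying the Collet--Eckmann condition, with $\htop(f)\in J$, such that $f|_{\omega_f(c)}$ is topologically conjugate to $T$ and $c\in\omega_f(c)$. In particular, the turning point of $f$ is regularly recurrent.
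\end{theorem}

By \cite{NS,BK}, the invariant measure of this adding machine has positive Lyapunov exponent. Thus a quadratic polynomial can have a positive exponent on a minimal Cantor set on which its iterates are equicontinuous homeomorphisms.

We next measure the speed of recurrence. Let $\nu=\nu_1\nu_2\cdots$ be the kneading sequence of $f$, and put
\[ A_f(n)=\{m\geq0:\nu_{m+1}\cdots\nu_{m+n}=\nu_1\cdots\nu_n\}. \]
Let $G_f(n)$ be the least $p\geq1$ such that $A_f(n)$ meets every block of $p$ consecutive nonnegative integers. Let $\Pi_f(n)$ be the least $p\geq1$ such that $A_f(n)$ contains all nonnegative multiples of $p$. In both cases the value is $+\infty$ if there is no such $p$, so $G_f\leq\Pi_f$. For a map without homtervals, $c$ is uniformly recurrent if and only if $G_f$ is finite, and regularly recurrent if and only if $\Pi_f$ is finite.

\begin{theorem}\label{thm:rate}
Let $\varphi\colon\N\to[1,+\infty)$ be nondecreasing. The following statements are equivalent:
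\begin{enumerate}[(1)]
\item $\sum_{n\geq1}1/\varphi(n)<+\infty$.
\item There is an $S$-unimodal Collet--Eckmann map $f$ with $G_f(n)\leq\varphi(n)$ for all large $n$.
\item There is a nonrenormalizable Collet--Eckmann quadratic map $f$ such that $f|_{\omega_f(c)}$ is conjugate to the dyadic adding machine and $\Pi_f(n)\leq\varphi(n)$ for all large $n$.
\end{enumerate}
\end{theorem}

For instance, gaps of order $n\log n$ rule out the Collet--Eckmann condition, whereas exact periods of order $n(\log n)^{1+\e}$ are compatible with it. The threshold is the same for uniform recurrence, for regular recurrence, and for the dyadic adding machine.

Our last result shows that the Collet--Eckmann condition puts no restriction on the topological type of an invertible minimal postcritical system, other than the one coming from entropy.

\begin{theorem}\label{thm:zero}
Let $T$ be a minimal homeomorphism of a Cantor set $X$. There is an $S$-unimodal Collet--Eckmann map $f$ with $f|_{\omega_f(c)}$ conjugate to $T$ if and only if $\htop(T)=0$. In that case $f$ can be taken quadratic and nonrenormalizable, with entropy in any prescribed open subinterval of $(\frac12\log2,\log2)$, and the conjugacy can be taken to send any prescribed point of $X$ to $c$.
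\end{theorem}

The second item of the next corollary is the counterpart, with positive exponents, of the theorem of Cortez and Rivera-Letelier.

\begin{corollary}\label{cor:measures}
\leavevmode
\begin{enumerate}[(1)]
\item Every ergodic automorphism of a nonatomic Lebesgue probability space with zero entropy is isomorphic to a minimal, uniquely ergodic postcritical system of a Collet--Eckmann quadratic map.
\item Every nonempty metrizable Choquet simplex is affinely homeomorphic to the space of invariant probability measures on a minimal postcritical set of a Collet--Eckmann quadratic map.
\end{enumerate}
\end{corollary}

\subsection{Organization}

Section~\ref{sec:prelim} contains the background on unimodal maps, kneading sequences, and minimal Cantor systems. In Section~\ref{sec:CE} we recall two known links between the Collet--Eckmann condition and the times for which the kneading sequence agrees with its shifts: a necessary condition of Olivares-Vinales and a sufficient condition of Sands. We include their short proofs.

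Section~\ref{sec:coding} contains the main construction. We code a minimal Cantor system by a binary function that is continuous away from one point, in such a way that the itinerary of that point is a kneading sequence with prescribed disagreement times. Long agreements are interrupted early, which gives the Collet--Eckmann condition. They are interrupted only at close returns to the distinguished point, which keeps the coding continuous elsewhere.

In Section~\ref{sec:adding} we apply the construction to adding machines and prove Theorems~\ref{thm:adding} and~\ref{thm:rate}. In Section~\ref{sec:zero} we use the symbols left free by the construction to record the past of each orbit, and we prove Theorem~\ref{thm:zero} and Corollary~\ref{cor:measures}.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$. The length of an interval $W$ or of a word $w$ is denoted by $|W|$ or $|w|$.

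\subsection{Unimodal maps}

A continuous map $f\colon[0,1]\to[0,1]$ with $f(0)=f(1)=0$ is \emph{unimodal} if, for some $c\in(0,1)$, it is strictly increasing on $I_0=[0,c]$ and strictly decreasing on $I_1=[c,1]$. We put $c_n=f^n(c)$, and we denote by $\omega_f(c)$ the set of limit points of this sequence. The map is \emph{$S$-unimodal} if it is $C^1$, it is $C^3$ with nonzero derivative and negative Schwarzian derivative outside $c$, and $|Df(x)|$ is comparable to $|x-c|^{\ell-1}$ for some $\ell>1$. It is \emph{Collet--Eckmann} if
\[ \liminf_{n\to\infty}\frac1n\log|Df^n(c_1)|>0. \]

A \emph{homterval} is a nondegenerate interval on which every iterate of $f$ is monotone. Let $\eta_n$ be the largest length of an interval on which $f^n$ is monotone. If $f$ has no homterval, then $\eta_n\to0$, and two points coincide whenever their $n$-th iterates lie in a common interval $I_0$ or $I_1$ for every $n\geq0$.

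\begin{theorem}[Nowicki \cite{Nowicki}; see also \cite{NS}]\label{thm:nowicki}
If $f$ is an $S$-unimodal Collet--Eckmann map, then there are $C>0$ and $\xi\in(0,1)$ such that $\eta_n\leq C\xi^n$ for all $n$.
\end{theorem}

We use the Koebe principle \cite[Chapter~IV]{dMvS} in the following form. Suppose that $f$ is $S$-unimodal and that $f^k$ maps an interval $W\ni x$ diffeomorphically onto the interval of radius $\delta$ centered at $f^k(x)$. The distortion of $f^k$ over the middle half of that interval is at most $9$, so
\begin{equation}\label{eq:koebe}
|Df^k(x)|\geq\frac{\delta}{9|W|}\geq\frac{\delta}{9\eta_k}.
\end{equation}

\subsection{Kneading sequences}

The \emph{itinerary} of a point $x$ whose orbit avoids $c$ is the binary sequence that records which of $I_0$ and $I_1$ contains $x,f(x),f^2(x),\ldots$. If $c$ is not periodic, the itinerary $K(f)=\nu_1\nu_2\cdots$ of $c_1$ is the \emph{kneading sequence}.

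A finite binary word is \emph{odd} if it contains an odd number of symbols $1$. Let $e$ and $e'$ be sequences, or words of the same length, that first differ at position $n$. We write $e\prec e'$ if $e'_1\cdots e'_n$ is odd. The left shift is denoted by $\sigma$. The following facts are standard; see \cite{MT} and \cite[Chapter~II]{dMvS}.

\begin{enumerate}[(K1)]
\item If $x<y$, then the itinerary of $x$ is $\preceq$ that of $y$.
\item If $K(f)\preceq K(g)$, then $\htop(f)\leq\htop(g)$.
\item If $\nu$ is not eventually periodic and $\sigma^m\nu\prec\nu$ for all $m\geq1$, then $\nu=K(f)$ for a quadratic map $f$. This map has no homterval, and its critical orbit lies in $[c_2,c_1]\subset(0,1)$.
\item If $f$ is renormalizable with period $p\geq2$, then $\nu_{jp+i}=\nu_i$ for all $j\geq0$ and $1\leq i<p$.
\item For $\beta\in(1,2]$, the tent map $g_\beta(x)=\beta\min\{x,1-x\}$ has entropy $\log\beta$. We have $K(g_{\sqrt2})=101^\infty$. If $\beta>\sqrt2$, every nondegenerate subinterval of $[c_2,c_1]$ is mapped onto $[c_2,c_1]$ by some iterate of $g_\beta$.
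\end{enumerate}

The \emph{disagreement times} of $\nu$ are
\[ R(m)=\inf\{r\geq1:\nu_{m+r}\neq\nu_r\},\qquad m\geq1. \]
Thus a positive integer $m$ belongs to $A_f(n)$ exactly when $R(m)>n$.

\subsection{Minimal Cantor systems and adding machines}

A \emph{minimal Cantor system} $(X,T)$ is a homeomorphism of a Cantor set all of whose orbits are dense. Every orbit visits a given nonempty clopen set $U$ with uniformly bounded gaps. We put
\[ H(U)=\min\{n\geq1:T^nU\cap U\neq\emptyset\}. \]
Since $T$ has no periodic point, $H(U)\to+\infty$ when $U$ shrinks to a point.

Let $(q_k)_{k\geq1}$ be an unbounded sequence of positive integers such that $q_k$ divides $q_{k+1}$. The associated \emph{adding machine} is the map $x\mapsto x+1$ on $\varprojlim\Z/q_k\Z$. It does not change if $(q_k)$ is replaced by a subsequence, and it is called \emph{dyadic} if the $q_k$ are powers of $2$. Every point of an adding machine is regularly recurrent.

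\section{Disagreement times and the Collet--Eckmann condition}\label{sec:CE}

\subsection{A necessary condition}

The first assertion below is \cite[Proposition~6.4]{OV}. The second follows by summing frequencies of prefixes, as is done for Sturmian kneading data in \cite[Section~6.2]{OV}.

\begin{proposition}\label{prop:necessary}
If $f$ is an $S$-unimodal Collet--Eckmann map, then
\[ \sup_{N\geq1}\frac1N\sum_{m=1}^NR(m)<+\infty
\qquad\text{and}\qquad
\sum_{n\geq1}\frac1{G_f(n)}<+\infty. \]
\end{proposition}

\begin{proof}
For $1\leq i<R(m)$, the points $c_i$ and $c_{m+i}$ lie on the same side of $c$. By induction, $f^r$ is monotone between $c$ and $c_m$ for every integer $r\leq R(m)$. Theorem~\ref{thm:nowicki} shows that $R(m)$ is finite and that $|c_m-c|\leq C\xi^{R(m)}$. Hence, for some constant $C'$,
\[ |Df^N(c_1)|=\prod_{m=1}^N|Df(c_m)|\leq (C')^N\,\xi^{(\ell-1)\sum_{m=1}^NR(m)}. \]
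The left-hand side is bounded away from zero, and the first assertion follows.

At least $\lfloor N/G_f(n)\rfloor$ integers $m\in[1,N]$ satisfy $R(m)>n$. Thus, for every $M$,
\[ \liminf_{N\to\infty}\frac1N\sum_{m=1}^NR(m)
\geq\liminf_{N\to\infty}\frac1N\sum_{n=1}^M\#\{1\leq m\leq N:R(m)>n\}
\geq\sum_{n=1}^M\frac1{G_f(n)}. \qedhere \]
\end{proof}

\subsection{A sufficient condition}

The next statement is a special case of the theorem of Sands that slowly recurrent maps are Collet--Eckmann \cite{Sands}; see also \cite{LW}.

\begin{proposition}\label{prop:sufficient}
Let $f$ be a quadratic map as in \textup{(K3)}, with all $R(m)$ finite. Put
\[ \e_l=\sup_{N\geq1}\frac1N\sum_{\substack{1\leq m\leq N\\ R(m)\geq l}}R(m). \]
If $\e_l\to0$ as $l\to\infty$, then $f$ is Collet--Eckmann.
\end{proposition}

\begin{proof}
Call $n\geq1$ \emph{$l$-good} if it belongs to no interval $(m,m+R(m)]$ with $m\geq1$ and $R(m)\geq l$. The integer $1$ is $l$-good, and at most $\e_lN$ integers in $[1,N]$ fail to be $l$-good. Put
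\[ \delta_l=\min\Bigl\{c_2,\ 1-c_1,\ 4^{-l}\min_{1\leq r\leq l}|c_r-c|\Bigr\}>0. \]

Let $n$ be $l$-good, and let $W\subset(0,1)$ be the largest open interval containing $c_1$ and no critical point of $f^{n-1}$. We claim that
\begin{equation}\label{eq:large}
|f^{n-1}(y)-c_n|\geq\delta_l\qquad\text{for both endpoints $y$ of $W$}.
\end{equation}
This is clear if $y\in\{0,1\}$. Otherwise $f^{m-1}(y)=c$ for some $1\leq m<n$, and $f^{n-1}(y)=c_{n-m}$. By the choice of $W$, the points $c_i$ and $c_{m+i}$ lie on the same side of $c$ for $1\leq i<n-m$. So $r=R(m)$ satisfies $r\geq n-m$, and $r<l$ because $n$ is $l$-good. The point $c$ separates $c_r$ from $c_{m+r}$. Since $|Df|\leq4$, we get
\[ |c_r-c|\leq|c_r-c_{m+r}|\leq4^l|c_{n-m}-c_n|, \]
which proves \eqref{eq:large}.

By \eqref{eq:large} and \eqref{eq:koebe},
\begin{equation}\label{eq:good}
|Df^{n-m}(c_m)|\geq\frac{\delta_l}{9\eta_{n-m}}\geq\frac{\delta_l}{9}
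\qquad\text{if $n$ is $l$-good and $1\leq m\leq n$}.
\end{equation}
Fix $l_0$ with $\e_{l_0}\leq\frac12$, and then $k_0$ with $\eta_k\leq\delta_{l_0}/18$ for $k\geq k_0$. Put $\lambda=2^{1/(2k_0)}$, and choose $l\geq l_0$ with $16^{\e_l}<\lambda$.

Let $n$ be $l$-good. At least half of the integers in $[1,n]$ are $l_0$-good. Among them we can select $1=n_0<n_1<\cdots<n_j$ with gaps at least $k_0$ and $j+1\geq n/(2k_0)$. Apply \eqref{eq:good} with $l_0$ between consecutive $n_i$, and with $l$ between $n_j$ and $n$. This gives
\[ |Df^{n-1}(c_1)|\geq2^j\,\frac{\delta_l}9\geq\frac{\delta_l}{18}\,\lambda^n. \]

Now let $n$ be arbitrary, and let $n'\geq n$ be the first $l$-good integer. Then $n'-n\leq\e_ln'$, so $n'-n\leq2\e_ln$. Therefore
\[ |Df^{n-1}(c_1)|\geq4^{-(n'-n)}|Df^{n'-1}(c_1)|\geq\frac{\delta_l}{18}\bigl(16^{-\e_l}\lambda\bigr)^n. \qedhere \]
\end{proof}

\section{Kneading sequences from minimal Cantor systems}\label{sec:coding}

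In this section we fix a minimal Cantor system $(X,T)$, a point $x_0\in X$, and a nonempty open interval $J\subset(\frac12\log2,\log2)$.

\subsection{Codings}

A \emph{coding} is a continuous function $s\colon X\setminus\{x_0\}\to\{0,1\}$. An \emph{$s$-name} of $x\in X$ is a binary sequence $e_1e_2\cdots$ such that
\[ e_i=s(T^ix)\qquad\text{whenever $i\geq1$ and $T^ix\neq x_0$}. \]
A point has two $s$-names if it reaches $x_0$ at a positive time, and one otherwise. We denote the $s$-name of $x_0$ by $\nu$. The coding is \emph{maximal} if every $s$-name of every $x\neq x_0$ is $\prec\nu$. It is \emph{separating} if distinct points have no common $s$-name.

\begin{lemma}\label{lem:realize}
Let $s$ be a maximal separating coding. Then $\nu$ satisfies the hypotheses of \textup{(K3)}. If $f$ is a quadratic map with $K(f)=\nu$, there is a homeomorphism $h\colon X\to\omega_f(c)$ such that $h\circ T=f\circ h$ and $h(x_0)=c$.
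\end{lemma}

\begin{proof}
The sequence $\sigma^m\nu$ is the $s$-name of $T^mx_0$. So the shifts of $\nu$ are pairwise distinct, and $\sigma^m\nu\prec\nu$ for $m\geq1$.

Let $\Gamma\subset X\times[0,1]$ be the closure of $\{(T^nx_0,c_n):n\geq0\}$. It is forward invariant under $T\times f$, and it projects onto $X$. Let $(x,y)\in\Gamma$. The continuity of $s$ gives
\begin{equation}\label{eq:sides}
f^i(y)\in I_{s(T^ix)}\qquad\text{whenever $i\geq0$ and $T^ix\neq x_0$}.
\end{equation}
If $x=x_0$, then $f^i(y)$ and $c_i$ both lie in $I_{\nu_i}$ for all $i\geq1$. As $f$ has no homterval, $f(y)=c_1$, and hence $y=c$. Conversely, if $y=c$, then \eqref{eq:sides} shows that $\nu$ is an $s$-name of $x$, so $x=x_0$. By invariance, $T^ix=x_0$ if and only if $f^i(y)=c$.

Together with \eqref{eq:sides}, this shows that $x$ determines the position of every $f^i(y)$ relative to $c$, and therefore determines $y$. It also shows that $y$ determines the $s$-names of $x$, and therefore determines $x$. So the compact set $\Gamma$ is the graph of a homeomorphism $h$ from $X$ onto the closure of the critical orbit, and $h\circ T=f\circ h$. This closure is minimal, so it equals $\omega_f(c)$.
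\end{proof}

\subsection{The initial words}

The following lemma provides the first symbols of the kneading sequence. It also provides two surroundings in which a symbol $\e$ can be chosen freely.

\begin{lemma}\label{lem:seed}
There are finite binary words $u,u',v$ and an integer $L\geq2$ with the following properties, where $\kappa$ is the prefix of length $L$ of $u1^\infty$.
\begin{enumerate}[(1)]
\item In each of the four two-sided sequences
\[ \cdots111\,v\,\e\,u\,111\cdots,\qquad\cdots111\,v\,\e\,u'\,111\cdots,\qquad\e\in\{0,1\}, \]
every subword of length $L$ is $\prec\kappa$, except for the one starting at the displayed word $u$.
\item Every kneading sequence that begins with $\kappa$ is $\succ101^\infty$, and the corresponding maps have entropy in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose transcendental numbers $\beta_-<\beta<\beta_+$ whose logarithms lie in $J$. The $n$-th point of the critical orbit of a tent map is given by a rational polynomial of degree $n$ in the slope, so these three tent maps have infinite critical orbits. By (K2) and (K5),
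\[ 101^\infty\prec K(g_{\beta_-})\prec K(g_\beta)\prec K(g_{\beta_+}). \]
Thus (2) holds as soon as $\kappa$ and $K(g_\beta)$ have a sufficiently long common prefix.

For the rest of the proof we work with $g=g_\beta$. Let $p>c$ be its fixed point. Small neighborhoods of $p$ are contracted into themselves by the right inverse branch of $g$, and they contain preimages of $c$ by (K5). So $c$ has a backward orbit $(c_{-n})_{n\geq1}$ converging to $p$. Since $c$ is not periodic, there is $\delta\in(0,c_1-c)$ such that this backward orbit stays at distance at least $\delta$ from $c$ and from $c_1$. Its symbols form a left-infinite word $\cdots111\,v$. The inverse branches of $g$ are contractions on $[0,c_1]$. Hence every point within $\delta/2$ of $c$ has a backward orbit in $[0,c_1-\delta/2]$ with the same symbols $\cdots111\,v$.

The iterated preimages of $p$ are dense in $[c_2,c_1]$, and their orbits avoid $c$ and $c_1$. The maximum of such an orbit is again an iterated preimage of $p$. We can therefore choose iterated preimages $y$ and $z$ of $p$, each of them the maximum of its own orbit, with
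\[ c_1-\delta/2<y<z<c_1. \]
Let $u'1^\infty$ and $u1^\infty$ be the itineraries of $y$ and $z$. Taking $z$ close to $c_1$, and then $L$ large, we obtain (2).

Each of $y$ and $z$ has one preimage on each side of $c$, within $\delta/2$ of $c$. So the four sequences in (1) are the itineraries of full orbits of $g$. The point $z$ occurs in these orbits only at the start of the displayed word $u$. All the other points are at most $z-\delta'$, for some $\delta'>0$. Two points whose itineraries share the first $L$ symbols are at distance at most $\beta^{-L}$. By (K1), property (1) holds whenever $\beta^{-L}<\delta'$.
\end{proof}

Fix $u,u',v,L$ as in the lemma, and put
\[ t_1=|u|+|u'|+|v|+L+1. \]
Let $U_1$ be any clopen neighborhood of $x_0$ with $H(U_1)>2t_1$, and put
\[ F=U_1\cup T^{t_1}U_1. \]
Consecutive visits of an orbit to $F$ are at least $t_1$ apart.

Define a continuous function $s_1\colon X\to\{0,1\}$ by writing symbols along each orbit as follows. Write $v$ immediately before each visit to $F$, write $u$ immediately after each visit to $U_1$, and write $u'$ immediately after each visit to $T^{t_1}U_1$. Write $1$ at all remaining points outside $T^{t_1}U_1$. The word $s_1(Tx)\cdots s_1(T^{t_1-1}x)$ is then the same for all $x\in U_1$. On $T^{t_1}U_1$, let $s_1$ be the constant that extends this word to an odd word.

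\begin{lemma}\label{lem:base}
Let $\tilde s\colon X\to\{0,1\}$ be any function that coincides with $s_1$ outside $F$. Then the word $\tilde s(Tx)\cdots\tilde s(T^Lx)$ equals $\kappa$ if $x\in U_1$, and it is $\prec\kappa$ if $x\notin U_1$.
\end{lemma}

\begin{proof}
Along any orbit, the values of $\tilde s$ form blocks $v\e u$ and $v\e u'$, separated by at least $L$ symbols $1$. A subword of length $L$ meets at most one of these blocks, so Lemma~\ref{lem:seed}(1) applies.
\end{proof}

\subsection{The inductive step}

We now modify $s_1$ on $F$. Given clopen neighborhoods $U_1\supset\cdots\supset U_k$ of $x_0$, not necessarily distinct, and integers $t_1<\cdots<t_k$, put
\[ Z_k=\bigcup_{j=1}^k\bigcup_{i=1}^{t_j}T^iU_j,\qquad Z_0=\emptyset. \]
For a nonempty word $W$, let $W^*$ be obtained from $W$ by changing its last symbol. If $W$ is odd, then $W^*\prec W$.

\begin{definition}\label{def:stage}
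A \emph{stage of order $k$} consists of sets and integers as above, together with a continuous function $s_k\colon X\to\{0,1\}$ equal to $s_1$ outside $F$, such that:
\begin{enumerate}[(S1)]
\item $H(U_j)>t_j$ for $1\leq j\leq k$, and $T^{t_k}U_k\subset F\setminus Z_{k-1}$;
\item the word $W_k=s_k(Tx)\cdots s_k(T^{t_k}x)$ does not depend on $x\in U_k$, and its prefix $W_j$ of length $t_j$ is odd for every $1\leq j\leq k$;
\item if $j<k$ and $x\in U_j\setminus U_{j+1}$, then $s_k(Tx)\cdots s_k(T^{t_j}x)=W_j^*$.
\end{enumerate}
\end{definition}

The data $U_1,t_1,s_1$ form a stage of order $1$. In every stage, (S1) implies
\begin{equation}\label{eq:free}
U_k\cap Z_k=\emptyset.
\end{equation}
Conditions (S2) and (S3) involve only the values of $s_k$ on $Z_k$. So a continuous change of $s_k$ on $U_1\setminus Z_k$ produces another stage of order $k$.

\begin{lemma}\label{lem:step}
Consider a stage of order $k$, an integer $t>t_k$, and a clopen set $U$ with $x_0\in U\subset U_k$. Suppose that:
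\begin{enumerate}[(a)]
\item $H(U)>t$;
\item $T^tU\subset U_1\setminus Z_k$;
\item both $s_k$ and the indicator function of $T^{t_k}U_k$ are constant on $T^iU$, for each $1\leq i\leq t$.
\end{enumerate}
Then the stage extends to one of order $k+1$, with $U_{k+1}=U$, $t_{k+1}=t$, and $s_{k+1}=s_k$ outside $T^{t_k}U_k\cup T^tU$.
\end{lemma}

\begin{proof}
Put $D=T^{t_k}(U_k\setminus U)$. Let $s'=1-s_k$ on $D$, and $s'=s_k$ elsewhere. By (S1), the set $D$ lies in $F$, and it is disjoint from $Z_{k-1}$ and from $T^iU_k$ for $1\leq i<t_k$. So $s'$ satisfies (S3) for $j<k$. Moreover, the word $s'(Tx)\cdots s'(T^{t_k}x)$ equals $W_k^*$ for $x\in U_k\setminus U$, and it equals $W_k$ for $x\in U$.

We check that $s'$ is constant on $T^iU$ for $1\leq i\leq t$. If $i=t_k$, then $T^iU$ does not meet $D$. If $i\neq t_k$, then $T^iU$ does not meet $T^{t_k}U$, by (a). Hence $T^iU\cap D=T^iU\cap T^{t_k}U_k$, and by (c) this set is either empty or equal to $T^iU$. In all cases $s'$ is constant on $T^iU$.

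Thus $s'(Tx)\cdots s'(T^{t-1}x)$ is the same word for all $x\in U$. On $T^tU$, let $s_{k+1}$ be the constant that extends it to an odd word, and let $s_{k+1}=s'$ elsewhere. By (a), this last change does not affect the sets $T^iU$ with $1\leq i<t$. By (b), it takes place in $F\setminus Z_k$. Conditions (S1)--(S3) follow.
\end{proof}

\subsection{Passing to the limit}

An infinite sequence of stages, starting with $U_1,t_1,s_1$, will be called \emph{convergent} if it has the following three properties.
\begin{enumerate}[(C1)]
\item The stage of order $k+1$ is obtained from the stage of order $k$ by Lemma~\ref{lem:step}, possibly followed by a continuous change of $s_{k+1}$ on $U_k\setminus Z_{k+1}$.
\item Every neighborhood of $x_0$ contains $U_k\cup T^{t_k}U_k$ for all large $k$.
\item $\sum_{k\geq1}t_k/H(U_k)<+\infty$.
\end{enumerate}
By (C1) and (C2), the functions $s_k$ are eventually independent of $k$ outside any given neighborhood of $x_0$. Their limit is therefore a coding $s$.

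\begin{proposition}\label{prop:limit}
Let $s$ be the limit of a convergent sequence of stages.
\begin{enumerate}[(1)]
\item The coding $s$ is maximal. If $e$ is an $s$-name of $x$, then for all $n\geq0$ and $k\geq1$,
\[ T^nx\in U_k\quad\Longleftrightarrow\quad e_{n+1}\cdots e_{n+t_k-1}=\nu_1\cdots\nu_{t_k-1}. \]
\item If $s$ is separating, then $\nu$ is the kneading sequence of a nonrenormalizable Collet--Eckmann quadratic map $f$ with $\htop(f)\in J$. Moreover, there is a conjugacy from $T$ to $f|_{\omega_f(c)}$ that sends $x_0$ to $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
All changes made after the stage of order $k+1$ take place outside $Z_k$, and $x_0\notin Z_k$ by \eqref{eq:free}. So $s=s_{k+1}$ on $Z_k$. It follows that $\nu$ begins with $W_k$, and that every $s$-name of a point of $U_k\setminus U_{k+1}$ begins with $W_k^*$. Such a name is $\prec\nu$, and it first differs from $\nu$ at position $t_k$. By Lemma~\ref{lem:base}, the sequence $\nu$ begins with $\kappa$, and every $s$-name of a point outside $U_1$ is $\prec\nu$, with first difference at a position at most $L<t_1$. Since $\bigcap_kU_k=\{x_0\}$, and since $\sigma^ne$ is an $s$-name of $T^nx$, this proves (1). It also gives
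\begin{equation}\label{eq:R}
R(m)=t_k\ \text{ if }T^mx_0\in U_k\setminus U_{k+1},
\qquad
R(m)\leq L\ \text{ if }T^mx_0\notin U_1.
\end{equation}

Suppose that $s$ is separating. Lemma~\ref{lem:realize} provides $f$ and the conjugacy, and Lemma~\ref{lem:seed}(2) gives $\htop(f)\in J$. As $x_0\in U_k$, at most $N/H(U_k)$ integers $m\in[1,N]$ satisfy $T^mx_0\in U_k$. By \eqref{eq:R}, for $l>L$ we have
\[ \e_l\leq\sum_{k:\,t_k\geq l}\frac{t_k}{H(U_k)}. \]
This tends to $0$ by (C3). So $f$ is Collet--Eckmann by Proposition~\ref{prop:sufficient}.

Finally, suppose that $f$ is renormalizable with period $p\geq2$. Then $R(p)\geq p$ by (K4). If $T^px_0\in U_k\setminus U_{k+1}$ for some $k$, then $R(p)=t_k<H(U_k)\leq p$, which is impossible. Hence $T^px_0\notin U_1$, and $p\leq L$ by \eqref{eq:R}. The sequence $\nu$ begins with $u1^L$, so (K4) forces $\nu_i=1$ whenever $p$ does not divide $i$. Since $\nu_2=0$, we get $p=2$. But a sequence with the symbol $1$ at every odd position is $\preceq101^\infty$. This contradicts Lemma~\ref{lem:seed}(2).
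\end{proof}

\section{Collet--Eckmann adding machines}\label{sec:adding}

For an adding machine the sets $U_k$ can be taken to be subgroups, and the times $t_k$ can be given explicitly. We keep the interval $J$ and the integer $t_1$ of Section~\ref{sec:coding}. Note that $t_1$ does not depend on $(X,T)$.

\begin{proposition}\label{prop:odometer}
Let $(q_k)_{k\geq1}$ be positive integers such that $q_k$ divides $q_{k+1}$ and
\[ q_1>2t_1,\qquad q_k>2^kq_1\ \text{ for }k\geq2,\qquad\sum_{k\geq1}\frac{2^k}{q_k}<+\infty. \]
There is a nonrenormalizable Collet--Eckmann quadratic map $f$, with $\htop(f)\in J$ and $c\in\omega_f(c)$, such that $f|_{\omega_f(c)}$ is conjugate to the adding machine associated with $(q_k)$, and
\begin{equation}\label{eq:periods}
\Pi_f(n)\leq q_k\qquad\text{whenever $k\geq2$ and $n\leq2^{k-1}q_1$}.
\end{equation}
\end{proposition}

\begin{proof}
Let $X=\varprojlim\Z/q_k\Z$ and $x_0=0$. Let $U_k$ be the kernel of the projection onto $\Z/q_k\Z$, so that $H(U_k)=q_k$.

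For $k\geq2$, let $j(k)$ be the largest index $j$ with $q_j\leq2^kq_1$. Then $1\leq j(k)<k$ and $j(k)\to\infty$. Let $t_k$ be the largest multiple of $q_{j(k)}$ that does not exceed $2^kq_1$. Thus
\begin{equation}\label{eq:tk}
2^{k-1}q_1<t_k\leq2^kq_1<q_k.
\end{equation}
In particular, $t_1<t_2<\cdots$.

We claim that
\begin{equation}\label{eq:avoid}
T^{t_k}U_k\subset U_{j(k)}\setminus Z_{k-1}\qquad\text{for every $k\geq2$}.
\end{equation}
The inclusion in $U_{j(k)}$ is clear. Suppose that $T^{t_k}U_k$ meets $T^iU_l$, where $l<k$ and $1\leq i\leq t_l$. Then $t_k\equiv i\pmod{q_l}$. If $l\leq j(k)$, then $q_l$ divides $t_k$, whereas $0<i\leq t_l<q_l$. If $l>j(k)$, then $0<i\leq t_l<t_k\leq2^kq_1<q_l$. Both cases contradict the congruence, and the claim follows.

We now construct stages such that $s_k$ is constant on each coset of $U_k$. This holds for $k=1$. Given the stage of order $k$, apply Lemma~\ref{lem:step} with $U=U_{k+1}$ and $t=t_{k+1}$. Hypothesis (a) follows from \eqref{eq:tk}, and (b) from \eqref{eq:avoid}. Hypothesis (c) holds because each $T^iU_{k+1}$ lies in a single coset of $U_k$. The changes made in that lemma take place on unions of cosets of $U_{k+1}$, so $s_{k+1}$ is constant on each of these cosets.

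The resulting sequence of stages is convergent. Indeed, (C2) follows from \eqref{eq:avoid}, and (C3) from \eqref{eq:tk} and the summability hypothesis. By Proposition~\ref{prop:limit}(1), an $s$-name of $x$ determines the times at which $x$ visits $U_k$, and hence the class of $x$ modulo $q_k$, for every $k$. So $s$ is separating, and Proposition~\ref{prop:limit}(2) provides $f$.

By Proposition~\ref{prop:limit}(1), the set $A_f(t_k-1)$ consists of the nonnegative multiples of $q_k$. Together with \eqref{eq:tk}, this proves \eqref{eq:periods}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adding}]
After passing to a subsequence, we may assume that the integers defining the adding machine satisfy $q_1>2t_1$ and $q_k>4^kq_1$ for $k\geq2$. Then Proposition~\ref{prop:odometer} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Item (3) implies item (2) because $G_f\leq\Pi_f$. Item (2) implies item (1) by Proposition~\ref{prop:necessary}.

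Assume (1). Fix any interval $J$ as above, and let $q_1>2t_1$ be a power of $2$. For $k\geq2$, let $p_k$ be the largest power of $2$ that does not exceed $\varphi(2^{k-2}q_1)$, and put
\[ q_k=\max\{p_k,\ 2^{k+1}q_1\}. \]
These are nondecreasing powers of $2$. Since $\varphi$ is nondecreasing, the Cauchy condensation test gives $\sum_k2^k/p_k<+\infty$. In particular $q_k=p_k$ for all large $k$, and $(q_k)$ satisfies the hypotheses of Proposition~\ref{prop:odometer}. Let $f$ be the map given by that proposition. For large $n$, choose $k$ with $2^{k-2}q_1<n\leq2^{k-1}q_1$. Then
\[ \Pi_f(n)\leq q_k=p_k\leq\varphi(2^{k-2}q_1)\leq\varphi(n), \]
which proves (3).
\end{proof}

\begin{remark}
The bound on $\Pi_f$ has a metric interpretation. As in the proof of Proposition~\ref{prop:necessary}, if $p=\Pi_f(n)$ then $|c_{jp}-c|\leq C\xi^n$ for all $j\geq1$. Take $\varphi(n)=n\log^2(n+2)$. We obtain a Collet--Eckmann quadratic map whose turning point, for every small $r$, returns to its $r$-neighborhood at all multiples of an integer of size $O\bigl(\log(1/r)(\log\log(1/r))^2\bigr)$.
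\end{remark}

\section{Minimal systems of zero entropy}\label{sec:zero}

In a general minimal Cantor system, the future visits to the sets $U_k$ need not determine a point. To obtain a separating coding we use the optional change allowed in (C1): at some of the visits to $U_k\setminus Z_{k+1}$ we write a description of the recent past of the orbit. This is a marker construction in the style of Krieger \cite{Krieger82}. The visits in question have positive frequency, so zero entropy leaves enough room for the description.

\begin{proposition}\label{prop:zero}
Let $(X,T)$, $x_0$, and $J$ be as in Section~\ref{sec:coding}. If $\htop(T)=0$, there is a convergent sequence of stages whose limit is separating.
\end{proposition}

\begin{proof}
Let $\cP_k$, $k\geq1$, be finite clopen partitions of $X$ whose meshes tend to $0$. Suppose that the stage of order $k$ has been constructed.

\smallskip
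\emph{Choice of $t_{k+1}$ and $U_{k+1}$.}
Choose $t>t_k$ with $T^tx_0\in U_k$. Choose $G$ such that every orbit segment of length $G$ meets $U_k$. For an even integer $M$, the \emph{history} of $y\in X$ is the list of the atoms of $\cP_k$ containing the points $T^{-i}y$, for $0\leq i<2M$. The number of histories grows subexponentially with $M$, because $\htop(T)=0$. So we can fix an even $M>2^{k+1}t$ and an injective map from the set of histories to $\{0,1\}^b$, where
\[ b=\lfloor M/(2G)\rfloor. \]
We call the image of the history of $y$ the \emph{code} of $y$.

Choose a clopen neighborhood $U\subset U_k$ of $x_0$ so small that its diameter is less than $1/k$, that $H(U)\geq M$, that $T^tU\subset U_k$, and that hypothesis (c) of Lemma~\ref{lem:step} holds. Then hypothesis (a) holds, and so does (b), by \eqref{eq:free}. The lemma gives a stage of order $k+1$ with $U_{k+1}=U$ and $t_{k+1}=t$.

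\smallskip
\emph{Writing the codes.}
The first entry time $\tau(y)=\min\{n\geq1:T^ny\in U\}$ is continuous on $X$. Call $y$ a \emph{marker} if $M$ divides $\tau(y)$. If $n<n'$ are consecutive times at which an orbit visits $U$, then its marker times in $[n,n')$ are the integers $n'-M,\,n'-2M,\ldots$ that are at least $n$. There is at least one of them, since $n'-n\geq M$. Hence the gaps between consecutive marker times lie in $[M,2M)$.

For a marker $y$, consider the points
\[ T^iy,\qquad M/2\leq i<M. \]
At least $b$ of them lie in $U_k$; we call the first $b$ of these the \emph{slots} of $y$. Distinct markers have disjoint sets of slots. Since $\tau(y)\geq M$ and $M/2>t$, no slot belongs to $T^lU$ for any $0\leq l\leq t$. In view of \eqref{eq:free}, all slots lie in
\begin{equation}\label{eq:slots}
U_k\setminus(U_{k+1}\cup Z_{k+1}).
\end{equation}
Change $s_{k+1}$ so that its values on the slots of each marker $y$, read in order, spell the code of $y$. The markers form a clopen set, on which the code and the positions of the slots are locally constant. So this change is continuous, and it is of the kind allowed in (C1). This completes the stage of order $k+1$.

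\smallskip
\emph{The limit.}
The diameters of the sets $U_k$ tend to $0$. We also have $T^{t_{k+1}}U_{k+1}\subset U_k$ and $t_{k+1}/H(U_{k+1})<2^{-k-1}$. So the sequence of stages is convergent. Let $s$ be its limit. All changes made after the stage of order $k+1$ take place in
\[ T^{t_{k+1}}U_{k+1}\cup U_{k+1}\subset Z_{k+1}\cup U_{k+1}. \]
By \eqref{eq:slots}, they do not affect the codes written at that stage. By the same formula, $x_0$ is not a slot.

Suppose that $x$ and $x'$ have a common $s$-name. Fix $k$, and use the notation of the step from $k$ to $k+1$. By Proposition~\ref{prop:limit}(1), the points $x$ and $x'$ visit each of $U_k$ and $U_{k+1}$ at the same nonnegative times. So there is $0\leq n<2M$ such that $T^nx$ and $T^nx'$ are both markers, and their slots occur at the same positive times. The common $s$-name shows that these two markers have the same code, and hence the same history. In particular, $x$ and $x'$ lie in the same atom of $\cP_k$. Since $k$ is arbitrary, $x=x'$.
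\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
If $\htop(T)=0$, then Propositions~\ref{prop:zero} and~\ref{prop:limit}(2) give a quadratic map with all the stated properties.

Conversely, let $f$ be an $S$-unimodal Collet--Eckmann map that restricts to a homeomorphism of $\omega_f(c)$. By Theorem~\ref{thm:nowicki}, $f$ has no homterval. So the partition $\{[0,c],(c,1]\}$ and its preimages under the iterates of $f$ separate points. An invertible measure-preserving transformation with a finite one-sided generator has zero entropy \cite[Chapter~4]{Walters}. Thus every invariant measure on $\omega_f(c)$ has zero entropy, and the variational principle gives $\htop(f|_{\omega_f(c)})=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:measures}]
By the Jewett--Krieger theorem \cite{Krieger72}, the automorphism in item (1) is isomorphic to a uniquely ergodic minimal Cantor system. This system has zero topological entropy, so Theorem~\ref{thm:zero} applies.

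For item (2), Cortez and Rivera-Letelier \cite{CRL} provide a quadratic map whose postcritical set is a minimal Cantor set with the given simplex of invariant measures, all of them with zero Lyapunov exponent. These measures have zero entropy, by Ruelle's inequality. The natural extension of this postcritical system is thus a minimal Cantor system of zero entropy with the same simplex. The conclusion follows from Theorem~\ref{thm:zero}.
\end{proof}

\begin{thebibliography}{BKSP97}

\bibitem[Alv13]{Alvin}
L.~Alvin, \emph{Toeplitz kneading sequences and adding machines}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 3277--3287.

\bibitem[A\v{C}26]{AC}
L.~Alvin and J.~\v{C}in\v{c}, \emph{Recurrence, symbolic dynamics, and wild attractors for unimodal maps}, arXiv:2606.02308, 2026.

\bibitem[BKM06]{BKM}
L.~Block, J.~Keesling, and M.~Misiurewicz, \emph{Strange adding machines}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 673--682.

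\bibitem[Bru03]{Bruin}
H.~Bruin, \emph{Minimal Cantor systems and unimodal maps}, J. Difference Equ. Appl. \textbf{9} (2003), 305--318.

\bibitem[BK98]{BK}
H.~Bruin and G.~Keller, \emph{Equilibrium states for $S$-unimodal maps}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 765--789.

\bibitem[BKSP97]{BKSP}
H.~Bruin, G.~Keller, and M.~St.~Pierre, \emph{Adding machines and wild attractors}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 1267--1287.

\bibitem[CE83]{CE}
P.~Collet and J.-P.~Eckmann, \emph{Positive Liapunov exponents and absolute continuity for maps of the interval}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 13--46.

\bibitem[CRL10]{CRL}
M.~I.~Cortez and J.~Rivera-Letelier, \emph{Choquet simplices as spaces of invariant probability measures on post-critical sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 95--115.

\bibitem[Jon09]{Jones}
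L.~Jones, \emph{Kneading sequences of strange adding machines}, Topology Appl. \textbf{156} (2009), 2735--2746.

\bibitem[Kri72]{Krieger72}
W.~Krieger, \emph{On unique ergodicity}, Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol.~II, Univ. California Press, 1972, 327--346.

\bibitem[Kri82]{Krieger82}
W.~Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 195--202.

\bibitem[LW06]{LW}
S.~Luzzatto and L.~Wang, \emph{Topological invariance of generic non-uniformly expanding multimodal maps}, Math. Res. Lett. \textbf{13} (2006), 343--357.

\bibitem[dMvS93]{dMvS}
W.~de Melo and S.~van Strien, \emph{One-dimensional dynamics}, Springer, Berlin, 1993.

\bibitem[MT88]{MT}
J.~Milnor and W.~Thurston, \emph{On iterated maps of the interval}, Lecture Notes in Math. \textbf{1342}, Springer, 1988, 465--563.

\bibitem[Now88]{Nowicki}
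T.~Nowicki, \emph{A positive Liapunov exponent for the critical value of an $S$-unimodal mapping implies uniform hyperbolicity}, Ergodic Theory Dynam. Systems \textbf{8} (1988), 425--435.

\bibitem[NP98]{NP}
T.~Nowicki and F.~Przytycki, \emph{Topological invariance of the Collet--Eckmann property for $S$-unimodal maps}, Fund. Math. \textbf{155} (1998), 33--43.

\bibitem[NS98]{NS}
T.~Nowicki and D.~Sands, \emph{Non-uniform hyperbolicity and universal bounds for $S$-unimodal maps}, Invent. Math. \textbf{132} (1998), 633--680.

\bibitem[OV26]{OV}
J.~Olivares-Vinales, \emph{Absolutely continuous invariant measures and the Collet--Eckmann condition for long-branched Sturmian unimodal maps}, arXiv preprint, August 2026.

\bibitem[San93]{Sands}
D.~Sands, \emph{Topological conditions for positive Lyapunov exponent in unimodal maps}, Ph.D. thesis, University of Cambridge, 1993.

\bibitem[Wal82]{Walters}
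P.~Walters, \emph{An introduction to ergodic theory}, Springer, New York, 1982.

\end{thebibliography}

\end{document}
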